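\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\proj}{proj}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\twotilt}{\operatorname{2-tilt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\W}{\mathcal{W}}

\title{$2$-tilting complexes over Brauer tree algebras and weak compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit bijection between the $2$-tilting complexes over a Brauer tree algebra with $n$ edges and the weak compositions of $n$ into $n+1$ parts. Aoki's theorem follows at once: there are $\binom{2n}{n}$ such complexes, and for $1\le |j|\le n$ exactly $\binom{2n-|j|-1}{n-1}$ of them have $g$-vector entry $j$ at a given external edge. The proof consists of a matching of brackets and a short lemma on oriented trees. It needs no classification of complexes or modules, and it allows arbitrary multiplicities.
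\end{abstract}

\maketitle

\section{Introduction}

Brauer tree algebras describe the blocks of finite groups with cyclic defect groups, and they are among the basic examples in tilting theory. Their two-term tilting complexes, or $2$-tilting complexes, correspond to support $\tau$-tilting modules \cite{AIR} and were classified by Adachi--Aihara--Chan \cite{AAC}. The number of these complexes turns out not to depend on the shape of the tree.

The purpose of this paper is to give a short bijective proof of the following precise form of this fact. Let $\G$ be a Brauer tree with vertex set $G_0$ and edge set $G_1$, and let $B_\G$ be its algebra. We write $\twotilt B_\G$ for the set of basic $2$-tilting complexes up to isomorphism, and $g(T)=(g_e(T))_{e\in G_1}$ for the $g$-vector of $T$. An edge is \emph{external} if one of its endpoints is a leaf.

\begin{theorem}[{\cite[Theorem 1.1]{Aoki}}]\label{thm:main}
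Let $\G$ be a Brauer tree with $n$ edges.
\begin{enumerate}
\item If $e$ is an external edge and $j\in\Z$, then
\[
\#\{T\in\twotilt B_\G\mid g_e(T)=j\}=
\begin{cases}
\binom{2n-|j|-1}{n-1}&\text{if }1\le |j|\le n,\\
0&\text{otherwise.}
\end{cases}
\]
\item $\#\twotilt B_\G=\binom{2n}{n}$.
\end{enumerate}
\end{theorem}

These numbers count weak compositions. The set
\[
\W:=\Big\{a\in\Z_{\ge0}^{G_0}\ \Big|\ \sum_{v\in G_0}a_v=n\Big\}
\]
has $\binom{2n}{n}$ elements, and for $1\le j\le n$ a given coordinate equals $j$ for $\binom{2n-j-1}{n-1}$ of them. The next result explains the coincidence. Choose signs $\epsilon_v\in\{\pm1\}$ for $v\in G_0$ so that adjacent vertices have opposite signs. There are two such choices.

\begin{theorem}[Theorem \ref{thm:bijection}]\label{thm:intro}
There is a bijection
\[
\twotilt B_\G\longrightarrow\W,\qquad T\longmapsto a(T),\qquad
a(T)_v:=\max\Big\{\epsilon_v\sum_{e\ni v}g_e(T),\ 0\Big\}.
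\]
\end{theorem}

The proof has two steps. First, by matching brackets around each vertex of $\G$, we write down a $2$-presilting complex with any prescribed $g$-vector. Its shape shows that the summands of a $2$-tilting complex $T$ are the arrows of an oriented tree on $G_0$, with out-degree vector $a(T)$. Second, we attach to each $a\in\W$ a test vector which lies in the cone spanned by the summands of $T$ exactly when $a=a(T)$. Apart from the standard properties of $B_\G$, we quote only the general facts of silting theory listed in Proposition \ref{prop:silting}.

We now compare this with earlier work. Part (2) of Theorem \ref{thm:main} was first found for stars \cite{Adachi} and for lines \cite{Aoki18}. Aoki's proof of the whole theorem starts from the classification in \cite{AAC}, glues collections of arcs along lattice paths, and proceeds by induction using flips and an identity for sums of binomial coefficients. Asashiba--Mizuno--Nakashima \cite{AMN} obtain (2) by proving that the face numbers of the simplicial complex of $2$-pretilting complexes are invariant under Kauer moves. Aoki--Higashitani--Iyama--Kase--Mizuno \cite{AHIKM} show that the $g$-polytope of $B_\G$ is the root polytope of type $A_n$, so that (2) also follows from the known volume of that polytope \cite{ABHPS}. We know of no proof of (1) other than Aoki's. The argument below treats (1) and (2) together, and uses neither the classification, nor mutation, nor convexity, nor a volume computation.

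Several of its ideas come from elsewhere. The indecomposable complexes that appear are those of \cite{AAC}, and our bracket matching is the tree case of the construction of a lamination from an integer vector by Aoki--Yurikusa \cite{AY}. Thus the statement of Proposition \ref{prop:presilting} is not new, but we prove it directly. The passage from $g$-vectors to roots is taken from \cite{AHIKM}. Indexing the simplices in a triangulation of a root polytope by degree vectors of trees is due to Postnikov \cite[Section 12]{Postnikov}, and Theorem \ref{thm:intro} could also be derived by combining his result with \cite{AHIKM}. Our test vector is a variant of the markers of K\'alm\'an--Postnikov \cite{KP} (see also \cite[Proposition 7.5]{KT}). What we add is the observation that degree vectors explain Theorem \ref{thm:main}, including part (1), and an elementary proof that relies on none of these results.

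Section \ref{sec:prelim} fixes notation. Section \ref{sec:brackets} constructs the $2$-presilting complexes, and Section \ref{sec:trees} relates them to oriented trees. Theorems \ref{thm:intro} and \ref{thm:main} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brauer tree algebras}
Let $k$ be an algebraically closed field. Let $\G$ be a tree in the plane with $n\ge1$ edges and with a multiplicity $m_v\ge1$ at each vertex $v$. The multiplicities may be arbitrary; in \cite{Aoki} they all equal $1$. For an edge $e$ at $v$, let $\sigma_v(e)$ be the next edge counterclockwise around $v$.

The quiver $Q$ has vertex set $G_1$ and one arrow $e\to\sigma_v(e)$, called a \emph{$v$-arrow}, for each edge $e$ and each endpoint $v$ of $e$. A \emph{$v$-path} is a possibly trivial path of $v$-arrows. Let $C_{v,e}$ be the shortest nontrivial $v$-path from $e$ to $e$.

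\begin{definition}
The \emph{Brauer tree algebra} $B=B_\G$ is the quotient of $kQ$ by the following relations: the product of a $u$-arrow and a $v$-arrow is zero if $u\ne v$, and $C_{u,e}^{m_u}=C_{v,e}^{m_v}$ for each edge $e=\{u,v\}$.
\end{definition}

This algebra is finite dimensional and symmetric (see \cite{Schroll}). Let $P_e$ be the indecomposable projective right module at $e\in G_1$. A path from $e$ to $f$ gives a map $P_f\to P_e$ by left multiplication. The relations have two immediate consequences.
\begin{itemize}
\item[(B1)] Let $e\ne f$. If $e$ and $f$ have no common endpoint, then $\Hom_B(P_f,P_e)=0$. If they share the endpoint $v$, then $\Hom_B(P_f,P_e)$ is spanned by the $v$-paths from $e$ to $f$, and the shortest of these is nonzero.
\item[(B2)] For $u\neq v$, the product of a nontrivial $u$-path and a nontrivial $v$-path is zero.
\end{itemize}

\subsection{$2$-silting complexes}
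We work in the Krull--Schmidt category $\Kb(\proj B)$. A complex $X=(X^{-1}\xrightarrow{d}X^0)$ is \emph{$2$-presilting} if the space
\[
\Hom_{\Kb(\proj B)}(X,X[1])=\Hom_B(X^{-1},X^0)\big/\big(d\End_B(X^{-1})+\End_B(X^0)\,d\big)
\]
vanishes. It is \emph{$2$-silting} if moreover it generates $\Kb(\proj B)$ as a thick subcategory, and \emph{$2$-tilting} if in addition $\Hom(X,X[-1])=0$. It is \emph{basic} if its indecomposable summands are pairwise non-isomorphic. Its \emph{$g$-vector} $g(X)\in\Z^{G_1}$ is defined by $[X^0]-[X^{-1}]=\sum_e g_e(X)[P_e]$ in $K_0(\proj B)$.

Since $B$ is symmetric, $2$-silting and $2$-tilting complexes coincide \cite[Example 2.8]{AI}. The following facts hold over every finite dimensional algebra.

\begin{proposition}\label{prop:silting}
\leavevmode
\begin{enumerate}
\item \cite[Theorem 5.5]{AIR} Two $2$-presilting complexes, basic or not, with the same $g$-vector are isomorphic.
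\item \cite[Proposition 2.16]{Aihara} Each basic $2$-presilting complex is a direct summand of a basic $2$-silting complex.
\item \cite[Theorem 2.27]{AI} The $g$-vectors of the indecomposable summands of a basic $2$-silting complex form a basis of $K_0(\proj B)=\Z^{G_1}$.
\end{enumerate}
\end{proposition}

\section{A bracket model of $2$-presilting complexes}\label{sec:brackets}

In this section we fix $g\in\Z^{G_1}$ and construct a $2$-presilting complex $X_g$ with $g$-vector $g$.

\subsection{Matching strands}
Replace each edge $e$ of the plane tree by $|g_e|$ parallel copies, called \emph{strands}, and give them the sign of $g_e$. We write $\bar x$ for the edge underlying a strand $x$. The strands at a vertex are cyclically ordered counterclockwise. Those over one edge are consecutive, and they occur in \emph{opposite} orders at the two endpoints of that edge. For a positive strand $x$ and a negative strand $y$ at $v$, let $[x,y]_v$ be the counterclockwise interval from $x$ to $y$, ends included. Let $p_{xy}$ be the shortest $v$-path from $\bar x$ to $\bar y$. It is nontrivial because $\bar x\neq\bar y$.

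At each vertex $v$, read positive strands as opening brackets and negative strands as closing brackets, and match them. That is, as long as some positive strand is immediately followed by a negative one, declare the two to be \emph{$v$-partners} and remove them from the cyclic order at $v$.

\begin{lemma}\label{lem:matching}
Let $x$ be a positive strand and $y$ a negative strand at $v$.
\begin{enumerate}
\item All strands at $v$ without a $v$-partner have the same sign.
\item At least one of $x$ and $y$ has a $v$-partner in $[x,y]_v$.
\item Suppose that $x$ and $y$ are $v$-partners and that $z\in[x,y]_v$. Then $z$ has a $v$-partner. It lies in $[z,y]_v$ if $z$ is positive, and in $[x,z]_v$ if $z$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
A cyclic sequence containing both signs has a $+$ followed by a $-$, which gives (1). Hence at least one of $x,y$ is removed. Just before the first such removal both are present, so the successor of $x$ and the predecessor of $y$ lie in $[x,y]_v$. This gives (2). In (3), the strand $z$ is removed at a step when $x$ and $y$ are still present, and the same argument applies.
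\end{proof}

\subsection{The complex $X_g$}
Put $P_x:=P_{\bar x}$ for each strand $x$, and define
\[
X_g:=\Big(\bigoplus_{y\text{ negative}}P_y\xrightarrow{\ d\ }\bigoplus_{x\text{ positive}}P_x\Big),
\]
where the $(x,y)$-entry of $d$ is $p_{xy}$ if $x$ and $y$ are partners, and is zero otherwise. Its $g$-vector is $g$.

\begin{example}
Let $\G$ be the line with edges $1,2,3$ and let $g=(2,-2,1)$. Call the strands over the three edges $x_1,x_2$; $y_1,y_2$; and $z$. At the two inner vertices we read $x_1x_2y_1y_2$ and $zy_2y_1$. The pairs of partners are $(x_2,y_1)$, $(x_1,y_2)$ and $(z,y_2)$, so $X_g=(P_2\to P_1)\oplus(P_2\to P_1\oplus P_3)$.
\end{example}

\begin{proposition}\label{prop:presilting}
The complex $X_g$ is $2$-presilting.
\end{proposition}

\begin{proof}
By (B1), $\Hom_B(X_g^{-1},X_g^0)$ is spanned by the \emph{elementary maps} $E(x,p,y)$. Here $x$ is a positive and $y$ a negative strand at some vertex $v$, $p$ is a $v$-path from $\bar x$ to $\bar y$, and $E(x,p,y)$ has $p$ as its $(x,y)$-entry and zeros elsewhere. Call this map \emph{essential} if it is not null-homotopic. Say that it has \emph{type $+$} if $x$ has a $v$-partner in $[x,y]_v$, and \emph{type $-$} if $y$ has one. By Lemma \ref{lem:matching}(2), every elementary map has at least one type.

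Suppose that $E=E(x,p,y)$ is an essential map of type $+$ at $v$, and let $y'\in[x,y]_v$ be the $v$-partner of $x$. Then $p=p_{xy'}q$ for a $v$-path $q$ from $\bar y'$ to $\bar y$. Let $h\in\End_B(X_g^{-1})$ have the single entry $q\colon P_y\to P_{y'}$, and let $w$ be the other endpoint of $y'$. Then
\[
dh=E+E(x',p_{x'y'}q,y),
\]
where $x'$ is the $w$-partner of $y'$, and the second term is absent if there is no such partner. As $E$ is essential, the second term is present and is not null-homotopic. In particular $p_{x'y'}q\ne0$, so $q$ is trivial by (B2). Thus $y'$ and $y$ lie over the same edge. On this edge $y'$ weakly precedes $y$ at $v$, so $y$ weakly precedes $y'$ at $w$. Hence $y\in[x',y']_w$, and by Lemma \ref{lem:matching}(3), $y$ has a $w$-partner in $[x',y]_w$. We have found an essential map $E(x',p_{x'y'},y)$ of type $-$ at $w$, and $w$ is joined to $v$ by the \emph{negative} edge $\bar y$.

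The case of type $-$ is symmetric. If $x'\in[x,y]_v$ is the $v$-partner of $y$, write $p=qp_{x'y}$ and use $hd$, where $h\in\End_B(X_g^0)$ has the single entry $q\colon P_{x'}\to P_x$. This yields an essential map of type $+$ at a vertex joined to $v$ by the \emph{positive} edge $\bar x$.

An essential map would therefore produce an infinite walk in $\G$ whose edges alternate in sign. Such a walk never uses the same edge twice in a row, which is impossible in a finite tree. So every elementary map is null-homotopic.
\end{proof}

\subsection{Indecomposable summands}
A \emph{string} is a class of the equivalence relation on strands generated by being partners. A strand has at most one partner at each of its endpoints, and partners lie over different edges. Since $\G$ is a tree, a string $\gamma$ is therefore a sequence of strands of alternating signs, one over each edge of a simple path in $\G$. At each of the two end vertices of this path, the strand of $\gamma$ has no partner. The matrix $d$ is block diagonal with respect to strings, so
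\[
X_g=\bigoplus_{\gamma}X_\gamma ,
\]
where $X_\gamma$ is the sum of the $P_x$ with $x\in\gamma$.

\begin{lemma}\label{lem:indec}
Each $X_\gamma$ is indecomposable in $\Kb(\proj B)$.
\end{lemma}

\begin{proof}
Distinct strands of $\gamma$ with the same sign have no common endpoint. By (B1), an idempotent chain map $X_\gamma\to X_\gamma$ is thus diagonal, with entries $0$ or $1$. Its entries at partners $x,y$ agree because $p_{xy}\ne0$, so it is $0$ or $1$. Hence the finite dimensional algebra of chain maps is local. So is its quotient $\End_{\Kb(\proj B)}(X_\gamma)$, which is nonzero as $g(X_\gamma)\ne0$.
\end{proof}

\section{Alternating trees}\label{sec:trees}

\subsection{From $2$-tilting complexes to trees}
Let $(b_v)_{v\in G_0}$ be the standard basis of $\Z^{G_0}$. For $z\in\Z^{G_0}$ and $S\subseteq G_0$, put $z(S):=\sum_{v\in S}z_v$, and let $L:=\{z\in\Z^{G_0}\mid z(G_0)=0\}$. The \emph{root} of an arrow $\alpha\colon u\to v$ between distinct elements of $G_0$ is $r_\alpha:=b_u-b_v\in L$.

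Let $\Gamma$ be any oriented tree with vertex set $G_0$. For an arrow $\alpha$ of $\Gamma$, let $V_\alpha$ be the vertex set of the component of $\Gamma\setminus\{\alpha\}$ in which $\alpha$ starts. The roots of $\Gamma$ generate $L$ because $\Gamma$ is connected, and $r_\beta(V_\alpha)$ equals $1$ for $\beta=\alpha$ and $0$ for $\beta\ne\alpha$. So they form a basis of $L$, and
\begin{equation}\label{eq:expansion}
z=\sum_{\alpha}z(V_\alpha)\,r_\alpha\qquad\text{for all }z\in L.
\end{equation}
We call $\Gamma$ \emph{alternating} if every vertex is a source or a sink.

Fix signs $\epsilon_v$ as in the introduction. The map
\[
\partial\colon\Z^{G_1}\longrightarrow L,\qquad (\partial g)_v:=\epsilon_v\sum_{e\ni v}g_e,
\]
sends the standard basis to the roots of $\G$, oriented from the vertices with $\epsilon_v=1$ to those with $\epsilon_v=-1$. Hence $\partial$ is an isomorphism. In this notation, $a(T)_v=\max\{(\partial g(T))_v,0\}$.

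\begin{proposition}\label{prop:tree}
Let $T\in\twotilt B$ have indecomposable summands $T_1,\dots,T_n$. Then the vectors $\partial g(T_i)$ are the roots of an alternating tree $\Gamma_T$ on $G_0$, whose out-degree vector is $a(T)$. In particular, $a(T)\in\W$, and no coordinate of $\partial g(T)$ is zero.
\end{proposition}

\begin{proof}
Propositions \ref{prop:presilting} and \ref{prop:silting}(1) give $T\cong X_{g(T)}$. By Lemma \ref{lem:indec}, the $T_i$ are the complexes $X_\gamma$ for the strings $\gamma$ of $g(T)$. The signs along $\gamma$ alternate, so $\partial g(X_\gamma)$ vanishes except at the two end vertices of $\gamma$. At an end vertex $v$, it equals $\epsilon_v$ times the sign of the strand of $\gamma$ at $v$. As $\partial g(X_\gamma)$ lies in $L$, it is the root of an arrow.

Let $\Gamma_T$ consist of these $n$ arrows on the $n+1$ vertices $G_0$. Their roots are linearly independent by Proposition \ref{prop:silting}(3), so $\Gamma_T$ is a tree. By Lemma \ref{lem:matching}(1), all roots of $\Gamma_T$ that are nonzero at $v$ have the same sign there. Thus $\Gamma_T$ is alternating. Finally, $\partial g(T)$ is the sum of the roots, so its $v$-th coordinate is the degree of $v$ in $\Gamma_T$ if $v$ is a source, and minus this degree if $v$ is a sink.
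\end{proof}

\subsection{The test vector}
For $a\in\W$, define $\widehat a\in L$ by
\[
\widehat a_v:=(n+1)a_v-n\qquad(v\in G_0).
\]

\begin{lemma}\label{lem:test}
Let $\Gamma$ be an alternating tree on $G_0$ with out-degree vector $\delta\in\W$.
\begin{enumerate}
\item $\widehat\delta$ is a combination of the roots of $\Gamma$ in which every coefficient is a positive integer.
\item If $a\in\W$ and $\widehat a$ is a nonnegative combination of the roots of $\Gamma$, then $a=\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arrows starting in $V_\alpha$ are $\alpha$ and the $|V_\alpha|-1$ arrows inside $V_\alpha$. So $\delta(V_\alpha)=|V_\alpha|$, and \eqref{eq:expansion} gives $\widehat\delta=\sum_\alpha|V_\alpha|\,r_\alpha$. This proves (1).

For (2), write $a-\delta=\sum_\alpha c_\alpha r_\alpha$ with $c_\alpha\in\Z$. Then
\[
\widehat a=\widehat\delta+(n+1)(a-\delta)=\sum_\alpha\big(|V_\alpha|+(n+1)c_\alpha\big)r_\alpha .
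\]
Since $|V_\alpha|\le n$, the hypothesis forces $c_\alpha\ge0$ for all $\alpha$. Let $S$ be the set of sinks. Then $\delta(S)=0$, and $r_\alpha(S)=-1$ for all $\alpha$ because $\Gamma$ is alternating. Therefore
\[
0\le a(S)=(a-\delta)(S)=-\sum_\alpha c_\alpha ,
\]
and every $c_\alpha$ is zero.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $a\in\W$, let $Y_a:=X_g$, where $g=\partial^{-1}(\widehat a)$.

\begin{theorem}\label{thm:bijection}
The map $\twotilt B\to\W$, $T\mapsto a(T)$, is bijective. Its inverse sends $a$ to the direct sum of the indecomposable summands of $Y_a$, each taken once.
\end{theorem}

\begin{proof}
Let $a\in\W$. By Propositions \ref{prop:presilting} and \ref{prop:silting}(2), there is a $T\in\twotilt B$ having every indecomposable summand of $Y_a$ as a summand. Then $\widehat a=\partial g(Y_a)$ is a nonnegative combination of the roots of $\Gamma_T$. So $a=a(T)$ by Proposition \ref{prop:tree} and Lemma \ref{lem:test}(2).

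Conversely, let $T=T_1\oplus\dots\oplus T_n$ be any element of $\twotilt B$ with $a(T)=a$. By Lemma \ref{lem:test}(1), we have $\widehat a=\sum_i l_i\,\partial g(T_i)$ with integers $l_i\ge1$. Proposition \ref{prop:silting}(1) gives $Y_a\cong\bigoplus_iT_i^{\oplus l_i}$. Hence $T$ is recovered from $a$ as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:bijection}, $\#\twotilt B=\#\W=\binom{2n}{n}$, which is (2).

For (1), let $v$ be a leaf on $e$, so that $(\partial g(T))_v=\epsilon_vg_e(T)$. This is never zero by Proposition \ref{prop:tree}, which settles the case $j=0$. For $j\ne0$, choose the signs so that $\epsilon_v$ is the sign of $j$. Then $g_e(T)=j$ if and only if $a(T)_v=|j|$. By Theorem \ref{thm:bijection}, the number of such $T$ is the number of ways to write $n-|j|$ as an ordered sum of $n$ nonnegative integers. This is $\binom{2n-|j|-1}{n-1}$ if $|j|\le n$, and $0$ otherwise.
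\end{proof}

The same proof applies at an arbitrary vertex $v$ of $\G$. It shows that the formula in Theorem \ref{thm:main}(1) also counts the $T$ with $\sum_{e\ni v}g_e(T)=j$.

\begin{example}
Let $\G$ be the line with edges $1,2,3$ and signs $\epsilon=(+,-,+,-)$, so that $\partial g=(g_1,\,-g_1-g_2,\,g_2+g_3,\,-g_3)$. For $a=(2,0,0,1)$ we have $\widehat a=(5,-3,-3,1)=\partial(5,-2,-1)$. Matching brackets gives
\[
Y_a=P_1^{\oplus3}\oplus(P_2\to P_1)^{\oplus2}\oplus P_3[1].
\]
So $a$ corresponds to $T=P_1\oplus(P_2\to P_1)\oplus P_3[1]$. Indeed $\partial g(T)=(2,-1,-2,1)$, whose positive part is $a$.
\end{example}

\end{document}
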